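\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Factorization of the Generalized Macdonald Operator]
{A Factorization of the Generalized Macdonald Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, classification-free proof of the theorem of van Diejen and Emsiz that the Macdonald polynomials diagonalize the generalized Macdonald operator of a small weight $\omega$. The operator is shown to be of the form $M^*M$, where $M$ is a Macdonald operator of minuscule type attached to $\omega/2$ and a root subsystem. The proof covers all admissible pairs of irreducible reduced root systems and all small weights at once, and it involves no computation of residues.
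\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Macdonald constructed his orthogonal polynomials for root systems as eigenfunctions of explicit difference operators, labeled by the minuscule and quasi-minuscule weights \cite{mac:orthogonal}. These operators belong to a large commutative algebra, which is produced by the double affine Hecke algebra but whose elements are hard to write down \cite[Sec.~4.4]{mac:affine}. Van Diejen and Emsiz found a closed formula for one such element $D_\omega$ for every small weight $\omega$, a class that includes all fundamental weights of the classical root systems \cite[Thm.~3.1]{die-ems:generalized}. The difficult point in their proof is that $D_\omega$ preserves polynomials. Its coefficients have poles on affine root hyperplanes, which the Weyl-group symmetry alone does not remove. In \cite{die-ems:generalized} these poles are paired off by means of two lemmas on orbits of roots and an identity between residues, each of which is checked by running through the classification. The companion paper \cite{die-ems:pieri} treats a related operator in the same manner, and the later applications in \cite{die-ems:unitary,die-ems:difference} rest on \cite{die-ems:generalized}. We know of no other proof.

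Here we prove the theorem by cutting each translation in $D_\omega$ into two steps of equal length. The half-weight $\omega/2$ is minuscule for the subsystem of roots that pair integrally with it, so it gives rise to an operator $M$ of Macdonald's simplest kind. We show that $D_\omega=NM$, where $N$ is the adjoint of $M$. Neither factor has poles on the troublesome affine hyperplanes, so there are no residues to match. The symmetry of $D_\omega$ also follows, directly for all parameter values. Only textbook facts on root systems are used.

Several ingredients have precedents. The scheme of the proof (polynomiality, triangularity, symmetry) and the removal of simple poles by reflection symmetry are Macdonald's \cite{mac:orthogonal}, and the eigenvalue is read off as in \cite{die-ems:generalized}. For quasi-minuscule $\omega$, a two-step structure is implicit in the Hecke-algebraic derivation of Macdonald's operator \cite[Sec.~4.4]{mac:affine}. Factorizations into mutually adjoint half-step operators go back to the difference equation of Askey and Wilson \cite{ask-wil:some}, and Rains used operators of this kind for the Koornwinder polynomials \cite{rai:bc}. Cutting a weight into pieces that are then moved by local Weyl groups is familiar from the path and gallery models \cite{gau-lit:one-skeleton}. Finally, the first paragraph of the proof of Lemma \ref{midpoint:lem} is the classical argument describing the Voronoi cell of a root lattice \cite[Ch.~21]{con-slo:sphere}. What appears to be new is the factorization of $D_\omega$ for an arbitrary small weight, together with the description of its terms in that lemma.

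Section \ref{sec2} fixes the notation. In Section \ref{sec3} we state the theorem, correcting a misprinted exponent, and reduce it to three properties of $D_\omega$. Section \ref{sec4} establishes the factorization, and the appendix verifies the three properties.

\section{Macdonald polynomials}\label{sec2}
We keep the notation of \cite{die-ems:generalized}. Thus $R$ is an irreducible reduced crystallographic root system spanning a Euclidean space $E$, with Weyl group $W$, reflections $r_\alpha$, positive roots $R^+$, weight lattice $P$, and dominant weights $P^+$. We write $\mu\leq\lambda$ when $\lambda-\mu$ lies in the monoid $Q^+$ generated by $R^+$. The second member of the admissible pair $(R,S)$ is either $R$ or $R^\vee=\{\alpha^\vee\mid\alpha\in R\}$, where $\alpha^\vee:=2\alpha/\langle\alpha,\alpha\rangle$. For $\alpha\in R$, let $\alpha_*=\alpha/u_\alpha$ ($u_\alpha>0$) be the root of $S$ on the same ray. For $x\in E$, the stabilizer of $x$ is denoted by $W_x$ and the roots orthogonal to $x$ by $R_x$ and $S_x$, with $S_x^+:=S_x\cap S^+$. Recall that $W_x$ is the Weyl group of $S_x$ \cite[Ch.~V, \S 3]{bou:groupes}.

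Fix $q\in(0,1)$ and numbers $t_\alpha=t_{\alpha_*}\in(0,1)$ depending only on the $W$-orbit of $\alpha$. Put $q_\alpha:=q^{u_\alpha}$ and
\begin{equation*}
v_\alpha(z):=t_\alpha^{-1/2}\,\frac{1-t_\alpha z}{1-z},\qquad
\delta_\alpha(z):=\prod_{k\geq 0}\frac{1-q_\alpha^k z}{1-t_\alpha q_\alpha^k z}.
\end{equation*}
The function $\delta_\alpha$ is holomorphic on the disc $|z|<t_\alpha^{-1}$ and satisfies
\begin{equation}\label{shift:eq}
v_\alpha(z)\delta_\alpha(z)=t_\alpha^{-1/2}\delta_\alpha(q_\alpha z).
\end{equation}

The group algebra $\mathbb{C}[P]$, with basis $e^\lambda$ ($\lambda\in P$), and its quotient field $\mathbb{C}(P)$ carry the automorphisms $we^\lambda:=e^{w\lambda}$ ($w\in W$) and $T_xe^\lambda:=q^{\langle\lambda,x\rangle}e^\lambda$ ($x\in E$). Note that
\begin{equation*}
wT_xw^{-1}=T_{wx},\qquad T_xe^\alpha=q_\alpha^{\langle\alpha_*,x\rangle}e^\alpha\quad(\alpha\in R).
\end{equation*}
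We regard the $e^\lambda$ as the characters of the compact torus $\mathrm{Hom}(P,U(1))$. A bar denotes complex conjugation on this torus, so $\overline{e^\lambda}=e^{-\lambda}$. The symbol $\int$ denotes the normalized Haar integral, which extracts the constant term of an absolutely convergent series. Macdonald's inner product is
\begin{equation*}
\langle f,g\rangle_\Delta:=|W|^{-1}\int f\overline{g}\,\Delta,\qquad
\Delta:=\prod_{\alpha\in R}\delta_\alpha(e^\alpha).
\end{equation*}
It is positive definite on $\mathbb{C}[P]$, because $\Delta=\prod_{\alpha\in R^+}|\delta_\alpha(e^\alpha)|^2$ is continuous and positive almost everywhere.

\begin{definition}[Macdonald Polynomials \cite{mac:orthogonal}]
Let $m_\mu:=\sum_{\kappa\in W\mu}e^\kappa$. For $\lambda\in P^+$, let $\mathcal{V}_\lambda$ be the span of the $m_\mu$ with $\mu\in P^+$ and $\mu<\lambda$. The Macdonald polynomial $p_\lambda$ is the unique element of $m_\lambda+\mathcal{V}_\lambda$ that is orthogonal to $\mathcal{V}_\lambda$.
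\end{definition}

\section{The generalized Macdonald operator}\label{sec3}
Let $L\subset\Lambda$ be the root lattice and the weight lattice of $S^\vee$. So $L$ is spanned by the $\alpha^\vee$ with $\alpha\in S$, and $\Lambda$ consists of the vectors that pair integrally with $S$. The dominant cone $\Lambda^+$ is given the dominance order of $S^\vee$.

\begin{definition}[Small Weight \cite{die-ems:generalized}]
A weight $\omega\in\Lambda^+$ is {\em small} when $\langle\alpha,\omega\rangle\leq 2$ for all $\alpha\in S^+$.
\end{definition}

A small weight $\omega$ is fixed from now on. Let $\Lambda_\omega$ be the union of the orbits $W\mu$ with $\mu\in\Lambda^+$ and $\mu\leq\omega$. For $\nu\in\Lambda$, let $w_\nu\in W$ be an element making $w_\nu\nu$ dominant. The operator of van Diejen and Emsiz is
\begin{subequations}
\begin{equation}\label{D:eq}
D_\omega:=\sum_{\nu\in\Lambda_\omega}\ \sum_{\eta\in W_\nu(w_\nu^{-1}\omega)}U_{\nu,\eta}V_\nu T_\nu,
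\end{equation}
with
\begin{align}
V_\nu&:=\prod_{\substack{\alpha\in R\\ \langle\alpha_*,\nu\rangle>0}}v_\alpha(e^\alpha)
\prod_{\substack{\alpha\in R\\ \langle\alpha_*,\nu\rangle=2}}v_\alpha(q_\alpha e^\alpha),\label{V:eq}\\
U_{\nu,\eta}&:=\prod_{\substack{\alpha\in R_\nu\\ \langle\alpha_*,\eta\rangle>0}}v_\alpha(e^\alpha)
\prod_{\substack{\alpha\in R_\nu\\ \langle\alpha_*,\eta\rangle=-2}}v_\alpha(q_\alpha^{-1}e^{\alpha}).\label{U:eq}
\end{align}
\end{subequations}
(Compared with \cite{die-ems:generalized}, the last product has been reindexed by $\alpha\mapsto-\alpha$.)

\begin{theorem}[Diagonalization {\cite[Thm.~3.1]{die-ems:generalized}}]\label{main:thm}
For every small $\omega\in\Lambda^+$ and every $\lambda\in P^+$,
\begin{subequations}
\begin{equation}
D_\omega p_\lambda=E^S_\omega(\lambda+\rho_{t,S})\,p_\lambda .
\end{equation}
Here $\rho_{t,S}:=\frac12\sum_{\alpha\in S^+}\log_q(t_\alpha)\,\alpha$ and
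\begin{align}
E^S_\omega(x)&:=\sum_{\mu\in\Lambda^+,\,\mu\leq\omega}\epsilon_{\omega,\mu}\sum_{\nu\in W\mu}q^{\langle\nu,x\rangle},\\
\epsilon_{\omega,\mu}&:=\sum_{\eta\in W_\mu\omega}\ \prod_{\substack{\alpha\in S_\mu^+\\ |\langle\alpha,\eta\rangle|=1}}t_\alpha^{\langle\alpha,\eta\rangle/2}.\label{eps:eq}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Put $c:=E^S_\omega(\lambda+\rho_{t,S})$. We use three properties of $D_\omega$:
\begin{itemize}
\item[(i)] it maps $\mathbb{C}[P]^W$ into itself (Proposition \ref{poly:prp});
\item[(ii)] $D_\omega m_\lambda\in c\,m_\lambda+\mathcal{V}_\lambda$, and likewise for every dominant weight (Proposition \ref{tri:prp});
\item[(iii)] it is symmetric on $\mathbb{C}[P]^W$ for $\langle\cdot,\cdot\rangle_\Delta$ (Proposition \ref{sym:prp}).
\end{itemize}
By (i) and (ii), both $h:=D_\omega p_\lambda-c\,p_\lambda$ and $D_\omega h$ belong to $\mathcal{V}_\lambda$. Hence, by (iii),
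$$\langle h,h\rangle_\Delta=\langle p_\lambda,D_\omega h\rangle_\Delta-c\,\langle p_\lambda,h\rangle_\Delta=0,$$
so $h=0$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{die-ems:generalized}, the exponent in Eq.~\eqref{eps:eq} is printed as $\langle\alpha,\eta\rangle$. This is a misprint: the limits $v_\alpha\to t_\alpha^{\pm1/2}$ used there to find the eigenvalue produce the exponent above. As an independent check, take $R$ of type $A_2$, let $\omega$ be the highest root of $S^\vee$, and let $\lambda=0$. Since $v_\alpha(z)+v_\alpha(z^{-1})=t^{1/2}+t^{-1/2}$, Eq.~\eqref{D:eq} gives
$$D_\omega 1=(t^{1/2}+t^{-1/2})\sum_{w\in W}\prod_{\alpha\in R^+}v_\alpha(e^{w\alpha})=(t+2+t^{-1})(t+1+t^{-1}).$$
On the other hand, $E^S_\omega(\rho_{t,S})=t^2+2t+2t^{-1}+t^{-2}+\epsilon_{\omega,0}$. This forces $\epsilon_{\omega,0}=t+4+t^{-1}$, in agreement with Eq.~\eqref{eps:eq}. The printed exponent would give $t^2+4+t^{-2}$.
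\end{remark}

\section{Associated factorization formula}\label{sec4}
Put $\sigma:=\omega/2$, and let $W'\supset W_\omega$ be the stabilizer in $W$ of the coset $\sigma+L$. Define
\begin{equation*}
X:=W'\sigma=W\sigma\cap(\sigma+L),\qquad
R':=\{\alpha\in R\mid\langle\alpha_*,\sigma\rangle\in\mathbb{Z}\}.
\end{equation*}
Since $\omega$ is small and $L\subset\Lambda$, we have for all $\xi\in X$ and $\alpha\in S$ that
\begin{equation}\label{values:eq}
\langle\alpha,\xi\rangle\in\{0,\pm\tfrac12,\pm1\}\quad\text{and}\quad
\langle\alpha,\xi\rangle\equiv\langle\alpha,\sigma\rangle \pmod{\mathbb{Z}}.
\end{equation}
The congruence shows that $W'$ permutes $R'$. Moreover, $W'$ contains $r_\alpha$ for each $\alpha\in R'$, because $r_\alpha\sigma=\sigma-\langle\alpha_*,\sigma\rangle\alpha_*^\vee$.

The key observation is that the single orbit $X$ accounts for all dominant weights below $\omega$.

\begin{lemma}\label{midpoint:lem}
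One has $\displaystyle\ \sigma+X=\bigcup_{\mu\in\Lambda^+,\,\mu\leq\omega}W_\omega\mu$.
\end{lemma}

\begin{proof}
Let $\xi$ be a shortest vector in $\sigma+L$. For $\alpha\in S$,
$$0\leq\|\xi-\alpha^\vee\|^2-\|\xi\|^2=\|\alpha^\vee\|^2\bigl(1-\langle\alpha,\xi\rangle\bigr).$$
So the dominant vector in $W\xi$ lies in the alcove $\{x\in E\mid 0\leq\langle\alpha,x\rangle\leq1\ \text{for all}\ \alpha\in S^+\}$, as does $\sigma$. Each orbit of $W\ltimes L$ meets this alcove exactly once \cite[Ch.~VI, \S 2]{bou:groupes}, whence $\xi\in W\sigma$. Thus the minimal length in $\sigma+L$ is $\|\sigma\|$, and every vector in $\sigma+L$ of length at most $\|\sigma\|$ belongs to $X$.

Now let $\mu\in\Lambda^+$ with $\mu\leq\omega$. Then $\mu-\sigma=\sigma-(\omega-\mu)$ lies in $\sigma+L$, and
$$\|\mu-\sigma\|^2=\|\sigma\|^2-\langle\mu,\omega-\mu\rangle\leq\|\sigma\|^2 .$$
Hence $\mu\in\sigma+X$. As $\sigma+X$ is stable under $W_\omega$, this proves the inclusion $\supset$.

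Conversely, let $\nu=\sigma+\xi$ with $\xi\in X$, so that $\nu\in\omega+L\subset\Lambda$. After acting with $W_\omega$ we may assume that $\langle\alpha,\nu\rangle\geq0$ for $\alpha\in S_\omega^+$. For the other $\alpha\in S^+$, the integer $\langle\alpha,\nu\rangle$ is at least $\frac12-1$ by Eq.~\eqref{values:eq}, hence nonnegative. So $\nu$ is dominant. Since $\sigma$ is dominant and $\xi\in W\sigma$, the vector $\omega-\nu=\sigma-\xi\in L$ has nonnegative coordinates with respect to the simple roots of $S^\vee$ \cite[Ch.~VI, \S 1.6]{bou:groupes}. In other words, $\nu\leq\omega$.
\end{proof}

For $\xi\in X$, put
\begin{equation*}
A_\xi:=\prod_{\substack{\alpha\in R\\ \langle\alpha_*,\xi\rangle=1}}v_\alpha(e^\alpha),\qquad\text{and let}\qquad
B:=\prod_{\substack{\alpha\in R\\ \langle\alpha_*,\sigma\rangle>0}}v_\alpha(e^\alpha).
\end{equation*}
By Eq.~\eqref{values:eq}, only roots of $R'$ occur in $A_\xi$. The group $W_\omega$ fixes $A_\sigma$ and $B$ and commutes with $T_\sigma$. We may therefore define $M:\mathbb{C}(P)^W\to\mathbb{C}(P)^{W'}$ and $N:\mathbb{C}(P)^{W'}\to\mathbb{C}(P)^W$ by
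\begin{subequations}
\begin{align}
Mf&:=\sum_{w\in W'/W_\omega}w(A_\sigma T_\sigma f)=\sum_{\xi\in X}A_\xi T_\xi f,\label{M:eq}\\
Ng&:=\sum_{w\in W/W_\omega}w(B\,T_\sigma g).\label{N:eq}
\end{align}
\end{subequations}

\begin{theorem}[Factorization]\label{fac:thm}
For every $f\in\mathbb{C}(P)^W$, one has $D_\omega f=NMf$.
\end{theorem}

\begin{proof}
If $\nu\in W\mu$ with $\mu$ dominant, then $W_\nu w_\nu^{-1}=\{w\in W\mid w\mu=\nu\}$. So the sum in Eq.~\eqref{D:eq} runs over the $W$-stable set of pairs
$$\{(\nu,\eta)=(w\mu,w\omega)\mid w\in W,\ \mu\in\Lambda^+,\ \mu\leq\omega\}.$$
By Lemma \ref{midpoint:lem}, the pairs with $\eta=\omega$ are precisely the $(\sigma+\xi,\omega)$ with $\xi\in X$. Since $w(U_{\nu,\eta}V_\nu T_\nu f)=U_{w\nu,w\eta}V_{w\nu}T_{w\nu}f$, we get
$$D_\omega f=\sum_{w\in W/W_\omega}w\Bigl(\sum_{\xi\in X}U_{\sigma+\xi,\omega}V_{\sigma+\xi}\,T_\sigma T_\xi f\Bigr).$$
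It therefore suffices to prove that
\begin{equation}\label{coef:eq}
V_{\sigma+\xi}\,U_{\sigma+\xi,\omega}=B\cdot T_\sigma(A_\xi)\qquad(\xi\in X).
\end{equation}
This identity holds one root at a time. Given $\alpha\in R$, put $a:=\langle\alpha_*,\sigma\rangle$ and $b:=\langle\alpha_*,\xi\rangle$, so that $\langle\alpha_*,\sigma+\xi\rangle=a+b$ and $\langle\alpha_*,\omega\rangle=2a$. Write $[k]:=v_\alpha(q_\alpha^ke^\alpha)$. By Eq.~\eqref{values:eq}, the following list of the factors contributed by $\alpha$ is exhaustive:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c||c|c|}
\hline
(a,b) & V_{\sigma+\xi} & U_{\sigma+\xi,\omega} & B & T_\sigma(A_\xi)\\ \hline\hline
(1,1) & [0][1] & 1 & [0] & [1]\\ \hline
(1,0),\ (\frac12,\frac12) & [0] & 1 & [0] & 1\\ \hline
(1,-1),\ (\frac12,-\frac12) & 1 & [0] & [0] & 1\\ \hline
(0,1) & [0] & 1 & 1 & [0]\\ \hline
(-1,1) & 1 & [-1] & 1 & [-1]\\ \hline
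a\leq0,\ b<1 & 1 & 1 & 1 & 1\\ \hline
\end{array}
$$
In each row the two sides of Eq.~\eqref{coef:eq} receive the same contribution.
\end{proof}

Formula \eqref{M:eq} has the shape of Macdonald's minuscule operator \cite[\S 5]{mac:orthogonal}, with $R'$ in place of $R$. For minuscule $\omega$, it degenerates to $M=T_\sigma$. For quasi-minuscule $\omega=\beta_*^\vee$, one has $X=\{\pm\sigma\}$, and $M$ is the rank-one operator $v_\beta(e^\beta)T_\sigma+v_\beta(e^{-\beta})T_{-\sigma}$. If $\sigma$ is itself a minuscule weight, then $W'=W$ and the theorem reads $D_{2\sigma}=D_\sigma^2$.

\appendix
\section{The three properties of $D_\omega$}

\subsection{Step (i): Polynomiality}
A function invariant under a reflection cannot have a simple pole along its mirror. We include a proof of this standard fact in the form required here.

\begin{lemma}\label{pole:lem}
Let $\Phi\subset R^+$ and $F\in\mathbb{C}(P)$. Suppose that $F\prod_{\alpha\in\Phi}(1-e^\alpha)\in\mathbb{C}[P]$ and that $r_\alpha F=F$ for all $\alpha\in\Phi$. Then $F\in\mathbb{C}[P]$.
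\end{lemma}

\begin{proof}
The ring $\mathbb{C}[P]$ is factorial, and $1-e^\alpha$ and $1-e^\beta$ are coprime when $\alpha$ and $\beta$ are not proportional \cite[Ch.~VI, \S 3]{bou:groupes}. Fix $\alpha\in\Phi$. Put $k:=\prod_{\beta\in R\setminus\{\pm\alpha\}}(1-e^\beta)$ and $h:=(1-e^\alpha)kF\in\mathbb{C}[P]$. Then $r_\alpha h=-e^{-\alpha}h$. Since $r_\alpha$ acts trivially on $\mathbb{C}[P]$ modulo $1-e^\alpha$, we find $h\equiv-h$ modulo $1-e^\alpha$, that is, $kF\in\mathbb{C}[P]$. The reduced denominator of $F$ is thus coprime to $1-e^\alpha$ for every $\alpha\in\Phi$. It also divides the product of these elements, so it is a unit.
\end{proof}

\begin{proposition}\label{poly:prp}
The operator $M$ maps $\mathbb{C}[P]^W$ into $\mathbb{C}[P]^{W'}$, and $N$ maps $\mathbb{C}[P]^{W'}$ into $\mathbb{C}[P]^W$. Consequently, $D_\omega$ preserves $\mathbb{C}[P]^W$.
\end{proposition}

\begin{proof}
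Each of the coefficients $A_\xi$ and $wB$ is a product of factors $v_\alpha(e^\alpha)$, with at most one factor for each pair $\pm\alpha$. In $A_\xi$ these roots lie in $R'$, whose reflections belong to $W'$. So Lemma \ref{pole:lem} applies to $Mf$ with $\Phi=R'\cap R^+$, and to $Ng$ with $\Phi=R^+$. The last assertion follows from Theorem \ref{fac:thm}.
\end{proof}

\subsection{Step (ii): Triangularity}

\begin{proposition}\label{tri:prp}
For $\lambda\in P^+$, one has $D_\omega m_\lambda\in E^S_\omega(\lambda+\rho_{t,S})\,m_\lambda+\mathcal{V}_\lambda$.
\end{proposition}

\begin{proof}
For $\alpha\in R^+$ and $c>0$, expand $v_\alpha(ce^{\pm\alpha})$ as a formal power series in $e^{-\alpha}$. Its constant term is $t_\alpha^{\pm1/2}$. The coefficients of $D_\omega$ thereby become series supported in $-Q^+$.

For $\nu\in\Lambda_\omega$ and $\alpha\in S$ we have $|\langle\alpha,\nu\rangle|\leq2$, by Lemma \ref{midpoint:lem} and Eq.~\eqref{values:eq}. So the constant term of $V_\nu$ is
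$$\prod_{\alpha\in S^+}t_\alpha^{\langle\alpha,\nu\rangle/2}=q^{\langle\nu,\rho_{t,S}\rangle}.$$
In $U_{\nu,\eta}$, two opposite roots with $\langle\alpha_*,\eta\rangle=\pm2$ contribute reciprocal constant terms. So the constant term of $U_{\nu,\eta}$ is
$$\prod_{\substack{\alpha\in S_\nu^+\\ |\langle\alpha,\eta\rangle|=1}}t_\alpha^{\langle\alpha,\eta\rangle/2}.$$
Let $\mu:=w_\nu\nu$. As $W_\nu$ permutes the positive systems of $S_\nu$ transitively, there is a $w\in W$ with $w\mu=\nu$ and $wS_\mu^+=S_\nu^+$. The index $\eta$ runs over $wW_\mu\omega$, so the constant terms of the $U_{\nu,\eta}$ add up to $\epsilon_{\omega,\mu}$.

Finally, $T_\nu m_\lambda$ is supported in $\lambda-Q^+$, and its coefficient of $e^\lambda$ is $q^{\langle\nu,\lambda\rangle}$. Therefore $D_\omega m_\lambda$ is supported in $\lambda-Q^+$, and its coefficient of $e^\lambda$ is $E^S_\omega(\lambda+\rho_{t,S})$. Since $D_\omega m_\lambda\in\mathbb{C}[P]^W$ by Proposition \ref{poly:prp}, the claim follows.
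\end{proof}

\subsection{Step (iii): Symmetry}
We equip $\mathbb{C}[P]^{W'}$ with the form
\begin{equation*}
\langle g,h\rangle':=|W'|^{-1}\int g\overline{h}\,\Delta',\qquad
\Delta':=\prod_{\alpha\in R'}\delta_\alpha(e^\alpha)\prod_{\alpha\in R\setminus R'}t_\alpha^{-1/4}\delta_\alpha(q_\alpha^{1/2}e^\alpha).
\end{equation*}
The function $\Delta'$ is $W'$-invariant and real on the torus. In particular, the form is Hermitian.

\begin{proposition}\label{sym:prp}
For $f\in\mathbb{C}[P]^W$ and $g\in\mathbb{C}[P]^{W'}$, one has $\langle Ng,f\rangle_\Delta=\langle g,Mf\rangle'$. Consequently, for $f_1,f_2\in\mathbb{C}[P]^W$,
$$\langle D_\omega f_1,f_2\rangle_\Delta=\langle Mf_1,Mf_2\rangle'=\langle f_1,D_\omega f_2\rangle_\Delta .$$
\end{proposition}

\begin{proof}
Write $a_\alpha:=\langle\alpha_*,\sigma\rangle\in\{0,\pm\frac12,\pm1\}$ for $\alpha\in R$, and put $\tau:=\prod_{a_\alpha>0}t_\alpha^{-1/2}$. Since $\overline{A_\sigma}=\prod_{a_\alpha=-1}v_\alpha(e^\alpha)$, Eq.~\eqref{shift:eq} gives
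\begin{align*}
\overline{A_\sigma}\,\Delta'&=\tau\prod_{a_\alpha>0}\delta_\alpha(q_\alpha^{1-a_\alpha}e^\alpha)\prod_{a_\alpha\leq0}\delta_\alpha(q_\alpha^{-a_\alpha}e^\alpha),\\
B\,\Delta&=\tau\prod_{a_\alpha>0}\delta_\alpha(q_\alpha e^\alpha)\prod_{a_\alpha\leq0}\delta_\alpha(e^\alpha).
\end{align*}
All these factors have the form $\delta_\alpha(ce^\alpha)$ with $0<c\leq1$. So both products multiply out to series that converge absolutely on the torus, and the second series is obtained from the first by applying $T_\sigma$ term by term. Since also $T_\sigma(\overline{T_\sigma f})=\overline{f}$, and since $T_\sigma$ does not change constant terms, we obtain
\begin{equation}\label{adjoint:eq}
\int (B\,T_\sigma g)\,\overline{f}\,\Delta=\int g\,\overline{A_\sigma T_\sigma f}\,\Delta'.
\end{equation}
The Haar integral and $\overline{f}\Delta$ are $W$-invariant, so by Eq.~\eqref{N:eq} the left-hand side of Eq.~\eqref{adjoint:eq} equals $|W_\omega|\,\langle Ng,f\rangle_\Delta$. Likewise $g\Delta'$ is $W'$-invariant, so by Eq.~\eqref{M:eq} the right-hand side equals $|W_\omega|\,\langle g,Mf\rangle'$. This proves the first assertion.

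Taking $g=Mf_1$ and $f=f_2$ gives $\langle D_\omega f_1,f_2\rangle_\Delta=\langle Mf_1,Mf_2\rangle'$, by Theorem \ref{fac:thm} and Proposition \ref{poly:prp}. The remaining equality follows by exchanging $f_1$ and $f_2$ and conjugating.
\end{proof}

\end{document}
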